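# Fourientation activities by toggling one arc at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backman, Hopkins and Traldi expanded the Tutte polynomial of a graph as a twelve-variable sum over fourientations. Their proof rests on a key lemma, established through more than forty auxiliary lemmas. We give a short, self-contained proof of their full theorem. Each activity asks whether an arc lies on a directed cycle of a certain digraph, and these digraphs are nested. This observation replaces the whole case analysis. The same proof extends the theorem to oriented matroids and their perspectives, which those authors left open.

## 1. The theorem

Let $G=(V,E)$ be a finite graph, with loops and parallel edges allowed. Let it have $n$ vertices and $\kappa$ components, and put $g=|E|-n+\kappa$. The Tutte polynomial $T_G(\xi,\eta)$ is $1$ if $E=\varnothing$. For an edge $e$, it equals $\xi T_{G/e}$ if $e$ is an isthmus, $\eta T_{G\setminus e}$ if $e$ is a loop, and $T_{G/e}+T_{G\setminus e}$ otherwise.

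Fix a linear order on $E$. A *cut* is a minimal set of edges whose deletion increases the number of components. The activities of a set $S\subseteq E$, due to Gordon and Traldi [7], are

$$
\begin{aligned}
\hat I(S)&=\{f: f\text{ is the least edge of a cut whose other edges lie outside }S\},\\
\hat L(S)&=\{f: f\text{ is the least edge of a cycle whose other edges lie in }S\}.
\end{aligned}
$$

These sets are disjoint, because a cycle and a cut never share exactly one edge.

Every edge $e$, even a loop, has two distinct opposite *arcs*. A reference orientation names them $e^+$ and $e^-$. Write $\bar a$ for the arc opposite to $a$. Each cycle and each cut can be directed in two ways. We regard a directed cycle or cut as a set of arcs, with exactly one arc on each of its edges.

A *fourientation* [1] is any set $O$ of arcs. An edge is *unoriented*, *oriented* or *bioriented* if $O$ contains zero, one or two of its arcs. These edges form the sets $O^u$, $O^o$ and $O^b$, and $O^o=O^+\sqcup O^-$ according to the sign of the arc present. A *potential cycle* of $O$ is a directed cycle contained in $O$. A *potential cut* of $O$ is a directed cut $C$ such that $\bar a\notin O$ for all $a\in C$.

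Fix arbitrary labels $\sigma_u,\sigma_b:E\to\{+,-\}$. Given $O$, define the *test arc* of an edge $f$ by

$$
a_f=\begin{cases}
\text{the arc of } f \text{ in } O, & f\in O^o,\\
f^{\sigma_u(f)}, & f\in O^u,\\
f^{-\sigma_b(f)}, & f\in O^b.
\end{cases}
$$

Let $O_f$ be obtained from $O$ by making $a_f$ the only arc on $f$. The *intrinsic activities* of $O$ are

$$
\begin{aligned}
I_0(O)&=\{f\notin O^b: f\text{ is the least edge of a potential cut of }O_f\},\\
L_0(O)&=\{f\notin O^u: f\text{ is the least edge of a potential cycle of }O_f\}.
\end{aligned}
$$

These are the sets $I^o\cup I^u$ and $L^o\cup L^b$ of [2, Definition 3.2]. Finally, put

$$
\begin{aligned}
\alpha&=k_1+m, &\gamma&=k_1x+k_2w+m\hat x+l\hat w,\\
\beta&=k_2+l, &\delta&=k_2y+k_1z+l\hat y+m\hat z.
\end{aligned}
$$

**Theorem 1** (Backman–Hopkins–Traldi [2, Theorems 1.1 and 3.6]). *There is a map $\varphi$ from fourientations to subsets of $E$ with the following properties. Write $I=\hat I(\varphi(O))$ and $L=\hat L(\varphi(O))$. For $s\in\{+,-,u,b\}$, write $I^s=I\cap O^s$ and $L^s=L\cap O^s$.*

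**(a)** *The map $O\mapsto(\varphi(O),O^o)$ is a bijection onto $2^E\times 2^E$.*

**(b)** *$\varphi(O)$ contains $O^b$ and is disjoint from $O^u$.*

**(c)** *$I\setminus O^b=I_0(O)$ and $L\setminus O^u=L_0(O)$.*

**(d)** *$\varphi(O)$ contains $I^+\cup L^-$ and is disjoint from $I^-\cup L^+$.*

**(e)** *The polynomial $\alpha^{n-\kappa}\beta^{g}\,T_G(\gamma/\alpha,\delta/\beta)$ equals*

$$
\sum_O k_1^{|O^o\cap\varphi(O)|}k_2^{|O^o\setminus\varphi(O)|}\,l^{|O^u|}m^{|O^b|}\,
x^{|I^+|}w^{|I^-|}\hat x^{|I^b|}\hat w^{|I^u|}\,
y^{|L^+|}z^{|L^-|}\hat y^{|L^u|}\hat z^{|L^b|}. \tag{1}
$$

Part (e) is Theorem 1.1 of [2]. Parts (a)–(d) are its refinement, Theorem 3.6, which gives the exponents their meaning. That theorem also says that $\varphi$ is $2^{|E|}$-to-one, and that $I=\hat I(O^b)$ and $L=\hat L(O^b)$ when $O^o=\varnothing$. Both statements are immediate from (a) and (b).

## 2. Previous work and what is new

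Setting $(k_1,k_2,l,m)=(0,0,1,1)$ in (e) gives the subgraph expansion of Gordon and Traldi [7]. Setting it to $(1,1,0,0)$ gives the orientation expansion of Las Vergnas [8, 9].

The only earlier proof of Theorem 1 that we know is the original one [2]. Its key lemma says that one of two lists of eight deletion–contraction identities holds. The identities are compared pair by pair, in an appendix of more than forty lemmas. Part (e) is then deduced from the Gordon–Traldi expansion.

More is known for ordinary orientations. The corresponding key lemma is due to Las Vergnas [8], and its eleven-step proof is reproduced in [9]. Gioan [5] gives a short derivation of the four-variable orientation expansion from the two-variable one in [8]. Gioan and Las Vergnas [6] construct a canonical activity-preserving bijection and a deletion–contraction framework for such bijections.

This paper contributes two things.

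1. **A short proof of all of Theorem 1.** Lemma 2 arranges all intrinsic activities along one chain of digraphs. Lemma 3 then treats them together, with a single cycle elimination. The map $\varphi$ is computed by a sequence of involutions, each of which adds or removes one arc. We use no result of [2] and neither of the two earlier expansions.
2. **An extension to oriented matroids and their perspectives** (Theorem 4). This solves the problem posed in [2, Remark 5.7].

Several ingredients have precedents. Cycle elimination is also the basic tool in [2, 8]. Our chain is a relative of the active filtration of Gioan and Las Vergnas [5, 6]. Comparing directed and undirected models one edge at a time goes back at least to McDiarmid [10]. Bernardi and Fang [3] recently used that method to count fourientations in which prescribed arcs are cyclic or acyclic in one digraph. Activities involve different digraphs for different edges, and the chain is what lets a single exchange respect all of them.

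## 3. Proof of Theorem 1

### 3.1. Two standard facts

Write $K+c$ and $K-c$ for adding an arc $c$ to a set $K$ and removing it. An arc $a$ is *cyclic in* $K$ if some directed cycle $C$ satisfies $a\in C\subseteq K$. We include proofs of the two textbook facts that we need.

**(F1)** (Minty's lemma [11].) *Let $a\in K$ and $\bar a\notin K$. Then $a$ lies in a potential cut of $K$ if and only if it is not cyclic in $K$.*

A directed cycle that crosses a cut must cross back, which proves "only if". Conversely, suppose that $a$ goes from $s$ to $t$ and is not cyclic. The set $Y$ of vertices reachable from $t$ in $K$ is connected in $G$ and omits $s$. Let $X$ be the component of $G-Y$ containing $s$. Both $X$ and the rest of its component of $G$ are connected, so the edges leaving $X$ form a cut. They all end in $Y$, and no arc of $K$ leaves $Y$. Directed out of $X$, they form a potential cut containing $a$.

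**(F2)** (Elimination.) *Let $C,C'$ be directed cycles with $a,c\in C$, $\bar c\in C'$ and $\bar a\notin C'$. Then $a$ is cyclic in $(C-c)\cup(C'-\bar c)$.*

The paths $C-c$ and $C'-\bar c$ form a closed walk that uses $a$ and avoids $\bar a$. Its arcs contain a simple path from the head of $a$ to its tail. Adding $a$ gives the required cycle.

### 3.2. The activity tests are nested

Given $O$, define its *test sets* as follows.

- For $f\notin O^u$, let $A_f$ be $O_f$ with all edges smaller than $f$ made unoriented.
- For $f\notin O^b$, let $B_f$ be $O_f$ with all edges smaller than $f$ made bioriented.

A test set of $f$ contains $a_f$, omits $\bar a_f$, and agrees with $O$ on all edges greater than $f$.

**Lemma 2.** *An edge $f\notin O^u$ lies in $L_0(O)$ if and only if $a_f$ is cyclic in $A_f$. An edge $f\notin O^b$ lies in $I_0(O)$ if and only if $a_f$ is not cyclic in $B_f$.*

*Moreover, list the sets $A_f$ by decreasing $f$, followed by the sets $B_f$ by increasing $f$. Then each set in the list is contained in the next.*

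*Proof.* Potential cycles avoid unoriented edges, and potential cuts avoid bioriented edges. So the potential cycles of $O_f$ with least edge $f$ are the potential cycles of $A_f$ containing $a_f$. Likewise, the potential cuts of $O_f$ with least edge $f$ are the potential cuts of $B_f$ containing $a_f$. Together with (F1), this proves the first two claims.

Every $A_f$ is contained in $O$, because $f\notin O^u$. Every $B_f$ contains $O$, because $f\notin O^b$. Now let $f<h$. Whenever the sets in question are defined, $A_h$ consists of arcs of $O$ on edges greater than $f$, so $A_h\subseteq A_f$. Similarly, $B_f$ adds to $O$ only arcs on edges smaller than $h$, so $B_f\subseteq B_h$. ∎

### 3.3. Toggling an arc

Fix $O$ and an edge $e$. From the list in Lemma 2, keep the test sets of the edges $f<e$, and remove both arcs of $e$ from each. Call the resulting chain $\mathcal D$. It does not depend on which arcs of $e$ lie in $O$.

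For an arc $c$ of $e$, say that $D\in\mathcal D$ *closes* $c$ if $c$ is cyclic in $D+c$. Call $c$ *safe* if every member of $\mathcal D$ that closes $c$ also closes $\bar c$. To *toggle* $c$ is to replace $O$ by the symmetric difference $O\mathbin{\triangle}\{c\}$.

**Lemma 3.** *At least one arc of $e$ is safe. Toggling a safe arc does not change which edges $f<e$ lie in $I_0$, or which lie in $L_0$.*

*Proof.* The members that close $e^+$ form a final segment of the chain $\mathcal D$, and so do the members that close $e^-$. One of these segments is contained in the other, so one arc is safe.

Let $c$ be safe, and consider a test set of an edge $f<e$. Its versions before and after the toggle are $K$ and $K+c$, in some order. Here $K$ is $D$ or $D+\bar c$, for the corresponding $D\in\mathcal D$. By Lemma 2, it suffices to show that if $a_f$ is cyclic in $K+c$, then it is cyclic in $K$.

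Take a directed cycle $C$ with $a_f\in C\subseteq K+c$. We may assume that $c\in C$. Then $\bar c\notin C$, so $C\subseteq D+c$, and $D$ closes $c$. By safety, there is a directed cycle $C'$ with $\bar c\in C'\subseteq D+\bar c$. Since $\bar a_f\notin D+\bar c$, fact (F2) shows that $a_f$ is cyclic in $D\subseteq K$. ∎

### 3.4. The map $\varphi$

If only one arc of $e$ is safe, choose it. If both are safe, choose $e^+$ when $e\in\hat L(O^b)$, and $e^-$ otherwise. Let $\tau_e(O)$ be the result of toggling the chosen arc.

The choice does not depend on which arcs of $e$ lie in $O$, so $\tau_e$ is an involution. It changes only the edge $e$, and it exchanges the two oriented states of $e$ with the other two states.

**Definition.** Starting from $O$, apply $\tau_e$ for each $e\in O^o$, from the greatest edge to the least. No oriented edge remains. Let $\varphi(O)$ be the set of bioriented edges of the result.

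*Proof of (a) and (b).* Given $(S,R)$, biorient the edges of $S$ and leave the others unoriented. Then apply $\tau_e$ for each $e\in R$, from the least edge to the greatest. This inverts $O\mapsto(\varphi(O),O^o)$, which proves (a). Edges outside $O^o$ are never changed, which proves (b).

*Proof of (c).* Put $S=\varphi(O)$ and fix an edge $f$. Let $P$ be the fourientation reached once the oriented edges greater than $f$ have been processed. The edge $f$ has the same state in $P$ as in $O$. By Lemma 3, it also has the same intrinsic activities.

In $P$, an edge greater than $f$ is bioriented if it lies in $S$, and unoriented otherwise. Take a cycle or cut with least edge $f$, directed along $a_f$. Such a cycle is potential for $P_f$ exactly when its other edges lie in $S$. Such a cut is potential for $P_f$ exactly when its other edges lie outside $S$. These are the conditions defining $\hat L(S)$ and $\hat I(S)$.

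*Proof of (d).* Keep this notation and let $f$ be oriented, so that the next step applies $\tau_f$ to $P$. The sets $P^b$ and $S$ agree above $f$. Every member of the chain used in this step agrees with $P$ above $f$.

If $f\in\hat L(S)$, a cycle witnessing this shows that every member closes both arcs of $f$. Both arcs are safe, so $f^+$ is toggled. Hence $f\in S$ exactly when $f\in O^-$.

If $f\in\hat I(S)$, no member has an arc on a cut witnessing this, so no member closes either arc of $f$. Both arcs are safe and $f\notin\hat L(S)$, so $f^-$ is toggled. Hence $f\in S$ exactly when $f\in O^+$.

### 3.5. The sum

*Proof of (e).* By (a), we may index the sum (1) by the pairs $(S,R)=(\varphi(O),O^o)$. By (b) and (d), each summand is a product of one factor per edge, as follows.

| edge in | $S\cap R$ | $S\setminus R$ | $R\setminus S$ | $E\setminus(S\cup R)$ |
|---|---|---|---|---|
| $\hat I(S)$ | $k_1x$ | $m\hat x$ | $k_2w$ | $l\hat w$ |
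| $\hat L(S)$ | $k_1z$ | $m\hat z$ | $k_2y$ | $l\hat y$ |
| neither | $k_1$ | $m$ | $k_2$ | $l$ |

Call this sum $W(G)$. To find the row of an edge $f$, contract the edges of $S$ greater than $f$ and delete the other edges greater than $f$. Then $f\in\hat I(S)$ exactly when $f$ becomes an isthmus, and $f\in\hat L(S)$ exactly when it becomes a loop.

Let $e$ be the greatest edge. Its row is determined by whether it is an isthmus, a loop or neither in $G$. The other edges have the rows they have in $G/e$ if $e\in S$, and in $G\setminus e$ if $e\notin S$. When $e$ is an isthmus or a loop, these two minors have the same cycles and cuts. Summing along the row of $e$ therefore gives

$$
W(G)=\begin{cases}
\gamma\,W(G/e) & \text{if } e \text{ is an isthmus},\\
\delta\,W(G\setminus e) & \text{if } e \text{ is a loop},\\
\alpha\,W(G/e)+\beta\,W(G\setminus e) & \text{otherwise.}
\end{cases} \tag{2}
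$$

By the recurrence for $T_G$, the expression $\alpha^{n-\kappa}\beta^gT_G(\gamma/\alpha,\delta/\beta)$ also satisfies (2). Both equal $1$ when $E=\varnothing$, so they are equal. This completes the proof of Theorem 1. ∎

**Example.** Take the triangle with edges $\{1,2\}<\{1,3\}<\{2,3\}$, and write $ij$ for the arc from $i$ to $j$. Let $O=\{31,23\}$, with test arc $21$ on the unoriented edge.

At the edge $\{2,3\}$, the chain is $\{31\}\subset\{31,21\}\subset\{31,21,12\}$. Its last member closes $23$, and no member closes $32$. So we toggle $32$, which biorients the edge. At $\{1,3\}$, the chain has the single member $\{21,23,32\}$, which closes $13$ but not $31$. So we toggle $31$, which leaves the edge unoriented. Thus $\varphi(O)$ consists of the edge $\{2,3\}$, in agreement with [2, Remark 4.2].

## 4. Oriented matroids and perspectives

This section is not needed for Theorem 1. Regard signed subsets of the ordered set $E$ as sets of formal arcs $e^+,e^-$. An *oriented matroid perspective* $M\to N$ is a pair of oriented matroids on $E$ such that every signed circuit of $M$ is, as a set of arcs, a union of signed circuits of $N$. Deleting or contracting an element in both gives another perspective. See [4, §7.7] and [9] for background.

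Put $p(S)=r(N)-r_N(S)$ and $q(S)=|S|-r_M(S)$, where $r$ denotes rank. Las Vergnas's Tutte polynomial of the perspective is

$$
T_{M,N}(\xi,\eta,\zeta)=\sum_{S\subseteq E}(\xi-1)^{p(S)}(\eta-1)^{q(S)}\zeta^{\,r(M)-r_M(S)-p(S)}.
$$

For $M=N$, this is the usual Tutte polynomial of $M$. In the definitions of Section 1, replace cycles by circuits of $M$ and cuts by cocircuits of $N$.

**Theorem 4.** *For every oriented matroid perspective $M\to N$, there is a map $\varphi$ satisfying (a)–(d) for which the sum (1) equals*

$$
F(M,N):=\alpha^{r(M)}\beta^{|E|-r(M)}\,T_{M,N}(\gamma/\alpha,\ \delta/\beta,\ \beta/\alpha).
$$

*Proof.* Statements (F1) and (F2) hold in every oriented matroid, with signed circuits and cocircuits in place of directed cycles and cuts. They are the painting lemma [4, §3.4] and strong circuit elimination [4, Theorem 3.2.5].

For a set $A_f$, and for the member of $\mathcal D$ obtained from it, read "cyclic" and "closes" in $M$. For $B_f$, read them in $N$. Lemma 2 then holds with the same proof.

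An arc that is cyclic in a set with respect to $M$ is also cyclic in it with respect to $N$. The sets $A_f$ precede the sets $B_f$ in the list. So the members of $\mathcal D$ that close a given arc still form a final segment. The rest of the proof of Lemma 3 concerns a single test set, hence a single oriented matroid, and is unchanged.

A circuit of $M$ or of $N$ never meets a cocircuit of $N$ in exactly one element. With this fact and the implication from $M$ to $N$ just noted, Section 3.4 applies word for word. This proves (a)–(d).

In Section 3.5, read "loop" in $M$ and "isthmus" in $N$, and take minors of both. A loop of $M$ is a loop of $N$, and an isthmus of $N$ is an isthmus of $M$. In either case, deletion and contraction give the same perspective. Thus the sum (1) again satisfies (2).

It remains to check (2) for $F$. Collecting the powers of $\alpha$ and $\beta$ gives

$$
F(M,N)=\sum_{S\subseteq E}\alpha^{|S|}\beta^{|E\setminus S|}
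\Big(\frac{\gamma-\alpha}{\beta}\Big)^{p(S)}\Big(\frac{\delta-\beta}{\alpha}\Big)^{q(S)}.
$$

Contracting an element $e\in S$ preserves $p$ and $q$, except that $q$ drops by one if $e$ is a loop of $M$. Deleting an element $e\notin S$ preserves both, except that $p$ drops by one if $e$ is an isthmus of $N$. Hence

$$
F(M,N)=\alpha'F(M/e,N/e)+\beta'F(M\setminus e,N\setminus e),
$$

where $(\alpha',\beta')$ is $(\alpha,\gamma-\alpha)$ for an isthmus of $N$, is $(\delta-\beta,\beta)$ for a loop of $M$, and is $(\alpha,\beta)$ otherwise. In the first two cases the minors coincide, so this is (2). Both $F$ and the sum (1) equal $1$ when $E=\varnothing$, so they are equal. ∎
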